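\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\QSym}{\operatorname{QSym}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\asc}{\operatorname{asc}}
\newcommand{\sh}{\operatorname{sc}}

\begin{document}

\title{Symmetry and cyclic symmetry of the total chromatic
quasisymmetric function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The total chromatic quasisymmetric function $T_G$ of a graph $G$ is the sum
of the chromatic quasisymmetric functions of its acyclic orientations.
Colmenarejo and Klein introduced it, showed that it is symmetric for trees,
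and conjectured that it is symmetric whenever no two cycles of $G$ share an
edge.

We disprove this conjecture; a smallest counterexample has six vertices. The
conjecture becomes true when symmetry is replaced by cyclic quasisymmetry. We
also determine, among all graphs, the largest classes closed under induced
subgraphs on which each of these two properties holds. For cyclic
quasisymmetry, every block must be a complete graph or a cycle. For symmetry,
each cycle block of length at least $4$ must moreover contain at most one cut
vertex.
\end{abstract}

\section{Introduction}

Stanley's chromatic symmetric function $X_G$ \cite{Stanley} enumerates the
proper colorings of a graph $G$. Shareshian and Wachs \cite{SW} refined it by
counting ascents with respect to a labeling of the vertices, and Ellzey
\cite{Ellzey} extended their definition to directed graphs. The refined
function is always quasisymmetric, but only sometimes symmetric. It is
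symmetric for natural unit interval graphs \cite{SW} and for their circular
analogues, which include the directed cycles \cite{Ellzey,AP}. Gillespie,
Pappe and Salois \cite{GPS} found further examples and necessary conditions.

All of these results concern one orientation at a time. To get an invariant
of the undirected graph, Colmenarejo and Klein \cite{CK} added up the
functions of all acyclic orientations. We write $T_G$ for this sum. They
showed that a tree with $m$ edges satisfies $T_G=(1+q)^mX_G$, so that the
asymmetries of its orientations cancel. They then made the following
conjecture \cite[Conjecture 3.14]{CK}: \emph{if no two cycles of $G$ share an
edge, then $T_G$ is symmetric.} We call such graphs \emph{cacti}.

We show that this conjecture is false (Corollary~\ref{cor.counter}). For a
cactus, $T_G$ is nevertheless always cyclic quasisymmetric in the sense of
Adin, Gessel, Reiner and Roichman \cite{AGRR} (Theorem~\ref{thm.cyclic}). It
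is symmetric if, on each cycle of length at least $4$, all but at most one of
the attached rooted graphs are isomorphic (Theorem~\ref{thm.regular}). We
prove that this condition is also necessary for two families of cacti
(Theorems~\ref{thm.crown} and~\ref{thm.sparse}), but we do not know whether
it is necessary for all of them. Our main result (Theorem~\ref{thm.main})
concerns arbitrary graphs. It classifies the graphs all of whose induced
subgraphs have a symmetric total function, and does the same for cyclic
quasisymmetry.

Section~\ref{sect.qsym} fixes notation and collects the algebraic tools. In
Section~\ref{sect.blocks}, we factor the weight of a coloring over the blocks
of the graph and deduce cyclic quasisymmetry. Section~\ref{sect.regular}
proves the sufficient condition for symmetry. In Section~\ref{sect.linear},
we study the coefficient of $q^1$ in $T_G$, which yields the counterexamples.
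Section~\ref{sect.theta} completes the classification, and
Section~\ref{sect.epilogue} lists what remains open.

\section{Quasisymmetric functions}\label{sect.qsym}

We work with power series in $x_1,x_2,\ldots$ over $\mathbb{Q}[q]$. A
\emph{composition} is a finite sequence $\alpha=(\alpha_1,\ldots,\alpha_\ell)$
of positive integers. Its \emph{length} is $\ell$, its \emph{size} is
$|\alpha|=\alpha_1+\cdots+\alpha_\ell$, and its \emph{excess} is
$|\alpha|-\ell$. The series
\[
M_\alpha=\sum_{s_1<\cdots<s_\ell}x_{s_1}^{\alpha_1}\cdots
x_{s_\ell}^{\alpha_\ell}
\]
form a basis of the ring $\QSym$ of quasisymmetric functions. We put
$p_k=M_{(k)}$ and $e_k=M_{(1^k)}$, so that $e_0=1$.

An element $f=\sum_\alpha c_\alpha M_\alpha$ is symmetric if and only if
$c_\alpha$ is unchanged when the parts of $\alpha$ are permuted. These
elements form the subring $\Sym$. We call $f$ \emph{cyclic} (short for cyclic
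quasisymmetric \cite{AGRR}) if $c_\alpha$ is unchanged when the parts of
$\alpha$ are rotated. Every symmetric function is cyclic. Both properties
pass to the coefficient of any power of $q$.

We need one of the restricted products studied in \cite[Section 3]{Grinberg},
for which we use a different symbol.

\begin{definition}
For monomials $\mathfrak m$ and $\mathfrak n$, put
$\mathfrak m\ltimes\mathfrak n=\mathfrak{mn}$ if every variable of
$\mathfrak m$ has a smaller index than every variable of $\mathfrak n$, and
$\mathfrak m\ltimes\mathfrak n=0$ otherwise. Extend $\ltimes$ bilinearly to
infinite sums of monomials.
\end{definition}

It is immediate that $\ltimes$ is associative and that
\begin{equation}\label{eq.concat}
M_{(\alpha_1,\ldots,\alpha_\ell)}\ltimes M_{(\beta_1,\ldots,\beta_k)}
=M_{(\alpha_1,\ldots,\alpha_\ell,\beta_1,\ldots,\beta_k)}.
\end{equation}

The ordinary product $M_\alpha M_\beta$ is the sum of $M_\gamma$ over all
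shuffles $\gamma$ of $\alpha$ and $\beta$, plus terms in which some parts of
$\alpha$ have been added to parts of $\beta$. The excess of a shuffle is the
sum of the excesses of $\alpha$ and $\beta$, and the other terms have larger
excess. In particular,
\begin{equation}\label{eq.U}
p_1^{\,k}M_\alpha=U^kM_\alpha+(\text{terms of larger excess than }\alpha),
\end{equation}
where $U$ is the linear map given by
\[
UM_{(\alpha_1,\ldots,\alpha_\ell)}=\sum_{i=0}^{\ell}
M_{(\alpha_1,\ldots,\alpha_i,1,\alpha_{i+1},\ldots,\alpha_\ell)}.
\]
The \emph{part of excess $d$} of $\sum_\alpha c_\alpha M_\alpha$ is the
subsum over all $\alpha$ of excess $d$. Each such part of a symmetric
function is symmetric.

\begin{lemma}\label{lem.U}
Let $f$ be a linear combination of $M_\alpha$'s, where all $\alpha$ have the
same length and the same size. If $U^kf$ is symmetric for some $k\geq0$, then
$f$ is symmetric.
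\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem.U}]
By induction, it suffices to treat $k=1$. Let $\ell$ be the common length.
Let $\pi$ be the linear map that sends $M_\alpha$ to the monomial
$y_{\alpha_1}y_{\alpha_2}\cdots$ in commuting variables. It is injective on
$\Sym$. Let $f_0$ be the symmetric function obtained from $f$ by averaging
its coefficients over rearrangements, and put $g=f-f_0$. Then $\pi(g)=0$, so
$\pi(Ug)=(\ell+1)y_1\pi(g)=0$. By \eqref{eq.U}, the function $Uf_0$ is
symmetric. Hence $Ug$ is symmetric, and therefore $Ug=0$.

Assume that $g\neq0$, and let $\alpha$ be the lexicographically largest
composition occurring in $g$. Deleting a part $1$ from
$(\alpha_1,\ldots,\alpha_\ell,1)$ gives either $\alpha$ or a
lexicographically larger composition. Thus the coefficient of
$M_{(\alpha_1,\ldots,\alpha_\ell,1)}$ in $Ug$ is a positive integer multiple
of the coefficient of $M_\alpha$ in $g$. This contradicts $Ug=0$. So $f=f_0$.
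\end{proof}

\section{The total function and the blocks of a graph}\label{sect.blocks}

Graphs are finite and simple. A \emph{coloring} of $G=(V,E)$ is a map
$\kappa:V\to\{1,2,\ldots\}$ that gives different values to adjacent vertices.
We write $x^\kappa=\prod_{v\in V}x_{\kappa(v)}$, so that
$X_G=\sum_\kappa x^\kappa$. For an orientation $\gamma$ of $G$, let
$\asc^\gamma(\kappa)$ be the number of arcs $u\to v$ of $\gamma$ with
$\kappa(u)<\kappa(v)$.

\begin{definition}[\cite{CK}]
The \emph{total chromatic quasisymmetric function} of $G$ is
\[
T_G=\sum_\kappa w_G(\kappa)\,x^\kappa,\qquad\text{where}\qquad
w_G(\kappa)=\sum_{\gamma}q^{\asc^\gamma(\kappa)}
\]
and $\gamma$ ranges over the acyclic orientations of $G$.
\end{definition}

In \cite{CK}, this is the total \emph{orientation} function
$\mathrm{T}\chi^\Gamma_G(q)$; a variant summed over labelings is also
considered there.

A \emph{block} of $G$ is a maximal connected subgraph that has no cut vertex
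of its own. Blocks are induced subgraphs, they partition the edges, and every
cycle lies in one block. Hence an orientation is acyclic if and only if it is
acyclic on each block, and
\begin{equation}\label{eq.blocks}
w_G(\kappa)=\prod_{B\text{ a block of }G}w_B(\kappa|_B).
\end{equation}

\begin{definition}
A \emph{generalized cactus} is a graph in which every block is a complete
graph or a cycle. Its \emph{holes} are the blocks that are cycles of length
at least $4$. If $C$ is a hole and $v$ is a vertex of $C$, then the
\emph{branch of $C$ at $v$} is the component of $G-E(C)$ containing $v$,
rooted at $v$.
\end{definition}

Every cactus is a generalized cactus. The branches of a hole at different
vertices are disjoint. A vertex of a hole is a cut vertex of $G$ if and only
if it has a neighbor outside the hole.

For each cycle $C$ of a graph, we fix a cyclic numbering
$v_1,\ldots,v_\ell,v_{\ell+1}=v_1$ of its vertices and put
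\[
a_C(\kappa)=\#\{i\in\{1,\ldots,\ell\}:\kappa(v_i)<\kappa(v_{i+1})\}.
\]

\begin{proposition}\label{prop.weights}
\textbf{(a)} If $B$ is a complete graph, then $w_B(\kappa)$ does not depend
on $\kappa$.

\textbf{(b)} If $C$ is a cycle of length $\ell$, then
$w_C(\kappa)=(1+q)^\ell-q^{a_C(\kappa)}-q^{\ell-a_C(\kappa)}$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop.weights}]
\textbf{(a)} The weight depends only on the linear order that $\kappa$
induces on the vertices, and the automorphisms of $B$ permute these orders
transitively.

\textbf{(b)} The sum over all orientations is $(1+q)^\ell$. The two directed
cycles must be removed from it.
\end{proof}

\begin{lemma}\label{lem.rotate}
Let $G$ be any graph. Assume that $u(\kappa)\in\mathbb{Q}[q]$ depends only on
the numbers $a_C(\kappa)$, where $C$ ranges over the cycles of $G$. Then
$\sum_\kappa u(\kappa)x^\kappa$ is cyclic.
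\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem.rotate}]
The sum is quasisymmetric, since $a_C(\kappa)$ depends only on the relative
order of the colors. Let $\kappa$ use each color $i\in\{1,\ldots,N\}$ exactly
$\alpha_i$ times, and no other color. Replace the color $N$ by $1$ and each
color $i<N$ by $i+1$. This gives a bijection $\kappa\mapsto\kappa'$ onto the
colorings with multiplicities $(\alpha_N,\alpha_1,\ldots,\alpha_{N-1})$.

The comparison along an edge changes only if one of its ends has color $N$,
and no edge has two such ends. A cycle enters a vertex of color $N$ by an
ascent and leaves it by a descent. In $\kappa'$, it enters this vertex by a
descent and leaves it by an ascent. Thus $a_C(\kappa')=a_C(\kappa)$ for all
$C$, and so $u(\kappa')=u(\kappa)$.
\end{proof}

\begin{theorem}\label{thm.cyclic}
If $G$ is a generalized cactus, then $T_G$ is cyclic.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm.cyclic}]
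By \eqref{eq.blocks} and Proposition~\ref{prop.weights}, we can apply
Lemma~\ref{lem.rotate} to $u=w_G$.
\end{proof}

\section{A sufficient condition for symmetry}\label{sect.regular}

Our first lemma follows from the known symmetry of the chromatic
quasisymmetric function of a directed cycle \cite{Ellzey,AP}. We include a
short proof.

\begin{lemma}\label{lem.cycle}
If $C$ is a cycle, then $T_C$ is symmetric.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem.cycle}]
It suffices to work in $N$ variables for every $N$. Let
$D=\operatorname{diag}(x_1,\ldots,x_N)$. Let $W_N$ be the $N\times N$ matrix
with $q$ above the diagonal, $0$ on it and $1$ below it. If $C$ has length
$\ell$, then Proposition~\ref{prop.weights}~\textbf{(b)} gives
\[
T_C=(1+q)^\ell X_C-2\operatorname{tr}\bigl((DW_N)^\ell\bigr).
\]
Every $k\times k$ principal submatrix of $W_N$ equals $W_k$. So the
$k\times k$ principal minors of $DW_N$ add up to
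$e_k(x_1,\ldots,x_N)\det W_k$. Thus the characteristic polynomial of $DW_N$
has symmetric coefficients. By Newton's identities, the trace above is
symmetric too.
\end{proof}

\begin{definition}
A hole is \emph{regular} if all but at most one of its branches are
isomorphic to each other as rooted graphs.
\end{definition}

For instance, a hole with at most one cut vertex is regular. For each regular
hole, we choose a \emph{special} branch in such a way that all its other
branches are isomorphic.

\begin{lemma}\label{lem.root}
Let $G$ be a connected generalized cactus whose holes are all regular. Then
some vertex lies in the special branch of every hole.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem.root}]
We may assume that there is a hole. Choose a hole $C$ whose special branch
has as few vertices as possible, and let $r$ be the root of this branch.
Assume that $r$ lies in a nonspecial branch $A$ of another hole $C'$. Then
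all of $C$ lies in $A$.

Let $A^*$ be the branch of $C$ that contains $C'$. It contains every vertex
outside $A$. In particular, it contains the special branch of $C'$ and at
least two other branches of $C'$, each isomorphic to $A$. The other branches
of $C$ lie inside $A$, so $A^*$ is strictly larger than each of them. Hence
$A^*$ is the special branch of $C$. But it is also strictly larger than the
special branch of $C'$, contrary to the choice of $C$.
\end{proof}

\begin{theorem}\label{thm.regular}
If $G$ is a generalized cactus whose holes are all regular, then $T_G$ is
symmetric.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm.regular}]
Since $T_G$ is multiplicative over components, we assume that $G$ is
connected. We use the colors $1,\ldots,N$ only. A permutation $\tau$ of these
colors acts on polynomials by $x_s\mapsto x_{\tau(s)}$. Call a family of
polynomials $F(1),\ldots,F(N)$ \emph{equivariant} if
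$\tau F(s)=F(\tau(s))$ for all $\tau$ and $s$.

Take a vertex $r$ as in Lemma~\ref{lem.root}. The \emph{top} of a block is
its vertex nearest to $r$. For a vertex $v$, let $H_v$ be the subgraph
induced by the vertices $u$ such that every path from $u$ to $r$ contains
$v$. Thus $H_r=G$. Put
\[
F_v(s)=\sum_{\substack{\kappa\text{ a coloring of }H_v\\ \kappa(v)=s}}
w_{H_v}(\kappa)\,x^\kappa .
\]
We claim that each family $F_v$ is equivariant. This suffices, because
$T_G=\sum_sF_r(s)$.

We use induction on the number of vertices of $H_v$. By \eqref{eq.blocks},
\[
F_v(s)=x_s\prod_{B\text{ with top }v}b_B(s),\qquad\text{where}\quad
b_B(s)=\sum_{\substack{\kappa\text{ a coloring of }B\\ \kappa(v)=s}}
w_B(\kappa)\prod_{u\in B\setminus\{v\}}F_u(\kappa(u)).
\]
The families $F_u$ on the right are equivariant by induction. If $B$ is
complete, then $w_B$ is constant, and so $b_B$ is equivariant.

Now let $B$ be a hole of length $\ell$. Its branch at $v$ contains $r$ and is
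therefore special. Its other branches are the graphs $H_u$, so the families
$F_u$ all equal one family $F$. Write $Z=T_B(y_1,\ldots,y_N)$ and
$\partial_s=\partial/\partial y_s$. As $w_B$ is invariant under the rotations
of $B$, we have
\[
\partial_sZ=\ell\sum_{\kappa(v)=s}w_B(\kappa)
\prod_{u\in B\setminus\{v\}}y_{\kappa(u)},
\qquad\text{so}\qquad
b_B(s)=\frac1\ell\,(\partial_sZ)\bigl(F(1),\ldots,F(N)\bigr).
\]
By Lemma~\ref{lem.cycle}, $Z$ is symmetric. Hence
$(\partial_sZ)(y_{\tau(1)},\ldots,y_{\tau(N)})
=(\partial_{\tau(s)}Z)(y_1,\ldots,y_N)$.
Substituting $y_t=F(t)$ for all $t$ gives $\tau b_B(s)=b_B(\tau(s))$. So
$b_B$ is equivariant in this case as well, and therefore $F_v$ is
equivariant.
\end{proof}

\section{Shortcuts and the coefficient of $q$}\label{sect.linear}

Let $\kappa$ be a coloring of an arbitrary graph $G=(V,E)$. An edge is a
\emph{shortcut} if its ends are also joined by a path of length at least $2$
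along which $\kappa$ increases. Let $\sh(\kappa)$ be the number of shortcuts,
and put $S_G=\sum_\kappa\sh(\kappa)x^\kappa$.

\begin{proposition}\label{prop.linear}
The coefficient of $q^1$ in $T_G$ is $|E|\,X_G-S_G$. Consequently, if $T_G$
is symmetric (respectively, cyclic), then so is $S_G$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop.linear}]
An orientation with exactly one ascent directs one edge $e$ towards its
larger color and all other edges towards their smaller color. A directed
cycle must consist of $e$ and a decreasing path between the ends of $e$. So
the orientation is acyclic if and only if $e$ is not a shortcut.
\end{proof}

Call a cycle $C$ of length $\ell$ \emph{monotone} for $\kappa$ if
$a_C(\kappa)\in\{1,\ell-1\}$. This means that $C$ consists of an increasing
path and one more edge, which we call its \emph{closing edge}. The closing
edge is unique, since it joins the smallest and the largest color on $C$. The
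shortcuts are exactly the closing edges of the monotone cycles. Put
\[
S_{G,C}=\sum_{\substack{\kappa\text{ a coloring of }G\\
C\text{ is monotone for }\kappa}}x^\kappa .
\]
A complete block on $k\geq2$ vertices always contains $\binom{k-1}{2}$
shortcuts. Hence every generalized cactus $G$ satisfies
\begin{equation}\label{eq.sumholes}
S_G-\sum_{C\text{ a hole}}S_{G,C}\in\Sym .
\end{equation}

To compute $S_{G,C}$, we use the rooted form of Stanley's power sum expansion
(see \cite[Theorem 2.5]{Stanley} and \cite{Pawlowski}). For a graph $H$ with
root $v$, define
\begin{equation}\label{eq.A}
A_H(z)=\sum_{F\subseteq E(H)}(-1)^{|F|}\,z^{|K_0|}\prod_{K\neq K_0}p_{|K|}
\in\Sym[z].
\end{equation}
Here $K$ runs over the vertex sets of the components of $(V(H),F)$, and $K_0$
is the one containing $v$. By inclusion and exclusion over the monochromatic
edges, $A_H(x_s)$ is the sum of $x^\kappa$ over all colorings of $H$ with
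$\kappa(v)=s$. Let $D_\ell$ be the dihedral group of order $2\ell$, acting on
$\{1,\ldots,\ell\}$.

\begin{lemma}\label{lem.expand}
Let $C$ be a hole of a connected generalized cactus $G$, with vertices
$v_1,\ldots,v_\ell$. Let $A_i(z)$ be the polynomial \eqref{eq.A} of its
branch at $v_i$. For compositions $\alpha$ of length $\ell$, define
$c_\alpha\in\Sym$ by
\[
\sum_{\sigma\in D_\ell}\ \prod_{i=1}^{\ell}A_{\sigma(i)}(z_i)
=\sum_\alpha c_\alpha\,z_1^{\alpha_1}\cdots z_\ell^{\alpha_\ell}.
\]
Then $S_{G,C}=\sum_\alpha c_\alpha M_\alpha$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem.expand}]
A monotone coloring of $C$ has the form $\kappa(v_{\sigma(i)})=s_i$ for a
unique $\sigma\in D_\ell$ and unique $s_1<\cdots<s_\ell$. The branches are
then colored independently, and they contribute
$\prod_iA_{\sigma(i)}(x_{s_i})$. Now sum over $\sigma$ and the $s_i$.
\end{proof}

For nonnegative integers $d_1,\ldots,d_\ell$, let $C(d_1,\ldots,d_\ell)$ be
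the cactus obtained from the cycle $v_1,\ldots,v_\ell$ by attaching $d_i$
leaves to each $v_i$.

\begin{theorem}\label{thm.crown}
Let $\ell\geq4$ and $G=C(d_1,\ldots,d_\ell)$. Then $T_G$ is symmetric if and
only if at least $\ell-1$ of the numbers $d_i$ are equal.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm.crown}]
The ``if'' part is a case of Theorem~\ref{thm.regular}. Conversely, let $T_G$
be symmetric. Then so is $S_G=S_{G,C}$, where $C$ is the cycle. Let $n$ be
the number of vertices. We have $A_i(z)=z(p_1-z)^{d_i}$. Define integers
$t_\alpha$ by
\[
P=\sum_{\sigma\in D_\ell}\ \prod_{i=1}^\ell z_i(1-z_i)^{d_{\sigma(i)}}
=\sum_\alpha t_\alpha\,z_1^{\alpha_1}\cdots z_\ell^{\alpha_\ell},
\]
and put $f_k=\sum_{|\alpha|=k}t_\alpha M_\alpha$. Lemma~\ref{lem.expand}
gives $S_G=\sum_{k=\ell}^np_1^{\,n-k}f_k$.

We show by induction on $k$ that $f_k$ is symmetric. If all $f_j$ with $j<k$
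are symmetric, then so is $\sum_{j\geq k}p_1^{\,n-j}f_j$. Every composition
in $f_j$ has excess $j-\ell$. So by \eqref{eq.U}, the part of excess $k-\ell$
of this sum is $U^{n-k}f_k$. Lemma~\ref{lem.U} now shows that $f_k$ is
symmetric.

Thus $P$ is a symmetric polynomial. Divide it by $z_1\cdots z_\ell$ and put
$y_i=1-z_i$. We find that $\sum_\sigma\prod_iy_i^{d_{\sigma(i)}}$ is
symmetric. So every rearrangement of the word $d_1\cdots d_\ell$ can be
obtained from this word by a rotation or a reflection.

Assume that no value occurs $\ell-1$ or more times in the word. Then there is
a set $J$ of values that occupies at least $2$ and at most $\ell-2$
positions: take a repeated value if there is one, and any two values
otherwise. In one rearrangement, the letters from $J$ fill an arc of the
cycle; in another, they do not. No rotation or reflection relates these two
rearrangements. This is a contradiction.
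\end{proof}

\begin{corollary}\label{cor.counter}
The conjecture \cite[Conjecture 3.14]{CK} is false. For the six-vertex cactus
$G=C(1,0,1,0)$, the coefficient of $x_1^2x_2^2x_3x_4$ in $T_G$ exceeds that
of $x_1^2x_2x_3^2x_4$ by $4q(1-q^2)^2$. There is no counterexample with fewer
vertices.
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{cor.counter}]
This can be checked without Theorem~\ref{thm.crown}. A coloring of a
$4$-cycle $C$ is either monotone or has $a_C=2$. So \eqref{eq.blocks} and
Proposition~\ref{prop.weights} give
\[
T_G=(1+q)^2\Bigl(\bigl((1+q)^4-2q^2\bigr)X_G-q(1-q)^2S_{G,C}\Bigr).
\]
The cycle has eight monotone colorings with the colors $1,2,3,4$. Among them,
the pair $(\kappa(v_1),\kappa(v_3))$ takes each of the values $(1,3)$,
$(3,1)$, $(2,4)$, $(4,2)$ twice. In these four cases, the two leaves can
receive the two colors $1$ and $2$ in $1,1,1,1$ ways, and the two colors $1$
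and $3$ in $1,1,2,2$ ways. So the two monomials have the coefficients $8$ and
$12$ in $S_{G,C}$. They have equal coefficients in $X_G$, and the formula
follows.

In a cactus with at most five vertices, each hole has at most one cut vertex,
so Theorem~\ref{thm.regular} applies.
\end{proof}

The next result allows any number of holes, and branches of any size.

\begin{theorem}\label{thm.sparse}
Let $G$ be a connected generalized cactus in which no edge of a hole joins
two cut vertices. Then $T_G$ is symmetric if and only if every hole has at
most one cut vertex.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm.sparse}]
The ``if'' part is again a case of Theorem~\ref{thm.regular}. Let $T_G$ be
symmetric, and let $n$ be the number of vertices. For each hole $C$, split
the sum in Lemma~\ref{lem.expand} as $S_{G,C}=S'_C+S''_C$, where $S'_C$
collects the $\alpha$ with at most one part larger than $1$. Every
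rearrangement of such an $\alpha$ is a rotation, and $c_\alpha$ is invariant
under rotations. So $S'_C$ is symmetric. By Proposition~\ref{prop.linear} and
\eqref{eq.sumholes}, the sum $\sum_CS''_C$ is symmetric as well.

We compute the part of excess $2$ of $S''_C$. Only those $\alpha$ contribute
that have two parts $2$ and all other parts $1$. Moreover, when $c_\alpha$ is
written as a polynomial in $p_1,p_2,\ldots$, only its term free of
$p_2,p_3,\ldots$ contributes. Let the branch at $v_i$ have $n_i$ vertices,
and put $d_i=\deg(v_i)-2$. By \eqref{eq.A},
\[
A_i(z)\equiv z\,p_1^{\,n_i-1}-d_i\,z^2p_1^{\,n_i-2}
\pmod{z^3,p_2,p_3,\ldots},
\]
where the second term is absent if $d_i=0$. Let $\alpha(i,j)$ be the
composition of length $\ell$ with parts $2$ in the positions $i$ and $j$ and
parts $1$ elsewhere. Put
\[
g_C=\sum_{i<j}\Bigl(\sum_{\sigma\in D_\ell}d_{\sigma(i)}d_{\sigma(j)}\Bigr)
M_{\alpha(i,j)} .
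\]
Then $g_C\neq0$ if and only if $C$ has at least two cut vertices, and in this
case $n\geq\ell+2$. By \eqref{eq.U}, the part of excess $2$ of $\sum_CS''_C$
is
\[
g=\sum_{C:\ g_C\neq0}U^{\,n-|V(C)|-2}g_C .
\]
This is a symmetric combination of the $M_\beta$ with $\beta$ a rearrangement
of $(2,2,1,\ldots,1)$. By hypothesis, $d_{\sigma(1)}d_{\sigma(2)}=0$ for all
$C$ and $\sigma$. So no composition in any $g_C$ begins with $2,2$, and
inserting parts $1$ cannot create such a composition. Thus the coefficient of
$M_{(2,2,1,\ldots,1)}$ in $g$ is zero, and symmetry forces $g=0$. Since all
coefficients involved are nonnegative, every $g_C$ is zero.
\end{proof}

\section{Theta graphs and the classification}\label{sect.theta}

The \emph{theta graph} $\Theta(a,b,c)$ consists of two vertices joined by
three internally disjoint paths of lengths $a,b,c\geq1$. At most one of the
lengths may equal $1$. For example, $\Theta(1,2,2)$ is $K_4$ minus an edge.

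\begin{proposition}\label{prop.theta}
If $G$ is a theta graph, then $T_G$ is not cyclic.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop.theta}]
Each edge of $G$ lies on exactly two of its three cycles. Let $\rho(\kappa)$
be the number of edges that are the closing edge of two monotone cycles, and
put $R=\sum_\kappa\rho(\kappa)x^\kappa$. Then
\[
S_G=\sum_{C}S_{G,C}-R .
\]
Each $S_{G,C}$ is cyclic by Lemma~\ref{lem.rotate}. By
Proposition~\ref{prop.linear}, it remains to show that $R$ is not cyclic.

Let $e$ be an edge on the path of length $a$, and choose which of its ends
gets the smaller color. Deleting $e$ cuts this path into a piece with $i$
vertices, containing the chosen end, and a piece with $j$ vertices. Here
$i,j\geq1$ and $i+j=a+1$. The edge $e$ closes two monotone cycles if and only
if the colors increase from the chosen end along the first piece, then along
each of the other two paths, and then along the second piece. These colorings
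have the generating function $e_i\ltimes(e_{b-1}e_{c-1})\ltimes e_j$. Hence
$R=R_{a;b,c}+R_{b;a,c}+R_{c;a,b}$, where
\[
R_{a;b,c}=2\sum_{\substack{i,j\geq1\\ i+j=a+1}}
e_i\ltimes(e_{b-1}e_{c-1})\ltimes e_j .
\]
By \eqref{eq.concat}, $R$ is a nonnegative combination of $M_\alpha$'s with
$\alpha_1=1$. We may assume that $b,c\geq2$. Then $e_{b-1}e_{c-1}$ contains
some $M_\beta$ with a part $2$, so $R$ contains some $M_\alpha$ with a part
$2$. A rotation of this $\alpha$ that begins with $2$ does not occur in $R$.
So $R$ is not cyclic.
\end{proof}

We also need an elementary fact from graph theory.

\begin{lemma}\label{lem.theta}
A graph that is not a generalized cactus contains a theta graph as an induced
subgraph.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem.theta}]
Let $B$ be a block that is neither complete nor a cycle. It is $2$-connected.

Suppose that $H$ is a proper subset of $V(B)$ with $|H|\geq2$, and that every
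other vertex of $B$ has at most one neighbor in $H$. Each component of $B-H$
has at least two neighbors in $H$. So there is a path $u,w_1,\ldots,w_k,v$ in
$B$ with $k\geq1$, with distinct $u,v\in H$, and with all $w_i\notin H$.
Choose one with $k$ minimal, and call it an \emph{ear} of $H$. The path
$w_1,\ldots,w_k$ is induced. No $w_i$ with $1<i<k$ has a neighbor in $H$,
since this neighbor would differ from $u$ or from $v$ and would give a
shorter path. Thus $uw_1$ and $w_kv$ are the only edges between $H$ and the
$w_i$.

Assume first that $B$ contains a triangle. Let $H$ be a maximal clique
containing it; then $H\neq V(B)$. If a vertex outside $H$ has two neighbors
in $H$, then it also has a nonneighbor in $H$, and these four vertices induce
$\Theta(1,2,2)$. Otherwise, an ear of $H$ and a third vertex of $H$ induce
$\Theta(1,2,k+1)$.

Now assume that $B$ has no triangle. Let $H$ be the vertex set of a shortest
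cycle, of length $\ell\geq4$. This cycle is induced, so $H\neq V(B)$. A
vertex outside $H$ with three neighbors in $H$ would lie on a cycle of length
at most $\ell/3+2<\ell$, which is impossible. If some vertex outside $H$ has
exactly two neighbors in $H$, then it induces a theta graph together with
$H$. Otherwise, $H$ and an ear of $H$ induce a theta graph.
\end{proof}

Here is our main result.

\begin{theorem}\label{thm.main}
Let $G$ be any graph.

\textbf{(a)} The function $T_H$ is cyclic for every induced subgraph $H$ of
$G$ if and only if $G$ is a generalized cactus.

\textbf{(b)} The function $T_H$ is symmetric for every induced subgraph $H$
of $G$ if and only if $G$ is a generalized cactus in which every hole has at
most one cut vertex.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Let $G$ be a generalized cactus and $H$ an induced subgraph. Each block of
$H$ is an induced subgraph of a block of $G$, so it is complete or it is a
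hole of $G$. Thus $H$ is a generalized cactus. A vertex on a hole of $H$ that
is a cut vertex of $H$ has a neighbor outside the hole, so it is a cut vertex
of $G$. The two ``if'' parts therefore follow from Theorems~\ref{thm.cyclic}
and~\ref{thm.regular}.

If $G$ is not a generalized cactus, then Lemma~\ref{lem.theta} and
Proposition~\ref{prop.theta} give an induced subgraph $H$ for which $T_H$ is
not cyclic, and hence not symmetric.

Finally, let $G$ be a generalized cactus with a hole $C$ that has two cut
vertices $u$ and $v$. Choose neighbors $u'$ of $u$ and $v'$ of $v$ outside
$C$. They lie in different branches of $C$. So they are distinct and
nonadjacent, and each has only one neighbor on $C$. The subgraph $H$ induced
by $C$, $u'$ and $v'$ is thus $C(d_1,\ldots,d_\ell)$, with two entries $1$
and $\ell-2\geq2$ entries $0$. By Theorem~\ref{thm.crown}, $T_H$ is not
symmetric.
\end{proof}

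\begin{corollary}\label{cor.minimal}
The graphs $G$ such that $T_G$ is not symmetric, but $T_H$ is symmetric for
every proper induced subgraph $H$, are exactly the following:
\begin{itemize}
\item the cycles of length at least $4$ with one leaf attached to each of two
distinct vertices;
\item the theta graphs $\Theta(1,2,c)$ with $c\geq2$;
\item $\Theta(1,3,3)$, $\Theta(2,2,2)$, $\Theta(2,2,3)$, $\Theta(2,3,3)$ and
$\Theta(3,3,3)$.
\end{itemize}
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{cor.minimal}]
By the preceding proof, we seek the minimal members, under taking induced
subgraphs, of the family consisting of all theta graphs and all graphs of the
first kind in our list. No member of this family properly contains an induced
theta graph, and no graph of the first kind properly contains another one. A
theta graph contains an induced graph of the first kind if and only if one of
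its paths has length at least $4$ and the other two have total length at
least $4$. The theta graphs without this property are those listed.
\end{proof}

\section{Epilogue}\label{sect.epilogue}

The symmetry of $T_G$ does not in general pass to induced subgraphs. By
Theorem~\ref{thm.crown}, the function of $C(1,1,1,0)$ is symmetric and that
of $C(1,0,1,0)$ is not. So Theorem~\ref{thm.main} does not decide the
symmetry of $T_G$ for every single graph $G$.

\begin{question}
If $G$ is a generalized cactus and $T_G$ is symmetric, must every hole of $G$
be regular?
\end{question}

Theorems~\ref{thm.crown} and~\ref{thm.sparse} answer this for two families.
In general, the contributions of different holes can compensate each other.
Suppose, for example, that $G$ has exactly three holes, each of length $4$
and each with exactly two cut vertices, all of degree $3$. If these cut
vertices are adjacent on two of the holes and opposite on the third, then the
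function $g$ from the proof of Theorem~\ref{thm.sparse} is symmetric,
although none of the holes is regular.

There is a similar gap for the weaker property.

\begin{question}
If $T_G$ is cyclic, must $G$ be a generalized cactus?
\end{question}

\begin{thebibliography}{9}

\bibitem{AGRR} R. M. Adin, I. M. Gessel, V. Reiner, Y. Roichman,
\emph{Cyclic quasi-symmetric functions}, Israel J. Math. \textbf{243} (2021),
437--500.

\bibitem{AP} P. Alexandersson, G. Panova, \emph{LLT polynomials, chromatic
quasisymmetric functions and graphs with cycles}, Discrete Math.
\textbf{341} (2018), 3453--3482.

\bibitem{CK} L. Colmenarejo, I. Klein, \emph{The total chromatic
quasisymmetric functions of a graph}, arXiv:2601.23170.

\bibitem{Ellzey} B. Ellzey, \emph{A directed graph generalization of
chromatic quasisymmetric functions}, arXiv:1709.00454.

\bibitem{GPS} M. Gillespie, J. Pappe, K. Salois, \emph{When is the chromatic
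quasisymmetric function symmetric?}, arXiv:2412.10556.

\bibitem{Grinberg} D. Grinberg, \emph{Dual creation operators and a
dendriform algebra structure on the quasisymmetric functions}, Canad. J.
Math. \textbf{69} (2017), 21--53.

\bibitem{Pawlowski} B. Pawlowski, \emph{Chromatic symmetric functions via the
group algebra of $S_n$}, Algebr. Comb. \textbf{5} (2022), 1--20.

\bibitem{SW} J. Shareshian, M. L. Wachs, \emph{Chromatic quasisymmetric
functions}, Adv. Math. \textbf{295} (2016), 497--551.

\bibitem{Stanley} R. P. Stanley, \emph{A symmetric function generalization of
the chromatic polynomial of a graph}, Adv. Math. \textbf{111} (1995),
166--194.

\end{thebibliography}

\end{document}
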